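\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}_d}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\hd}[1]{\bar{h}_d^{#1}}
\newcommand{\cL}{\check{L}_d}
\newcommand{\hL}{\hat{L}_d}
\newcommand{\stext}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A short proof of discrete nonholonomic reduction]{A short proof
of the lagrangian reduction theorem for nonholonomic discrete
mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

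\begin{abstract}
In this note we give a short proof of the reduction theorem of
Fern\'andez, Tori and Zuccalli for nonholonomic discrete mechanical
systems on a principal bundle. The horizontal and vertical reduced
equations are the two partial derivatives of one identity, which
concerns the two terms of the action that contain a given point. The
intrinsic character of the equations and the reconstruction of
trajectories follow directly.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Since the time of Routh, symmetry has been used to describe mechanical
systems with fewer variables. In the lagrangian form of this idea one
reduces a variational principle, and a connection separates the
resulting equations into a horizontal and a vertical part. For
nonholonomic systems this is explained by H. Cendra, J. Marsden and
T. Ratiu in~\cite{CMR}.

In discrete time the lagrangian is a function of pairs of
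configurations (see~\cite{MW}), and nonholonomic constraints are
treated with the principle of J. Cort\'es and
S. Mart\'inez~\cite{CM}. J. Fern\'andez, C. Tori and M. Zuccalli
reduced such systems when the configuration space is an arbitrary
principal bundle. Their main result, \cite[Theorem 5.11]{FTZ10},
identifies four descriptions of a trajectory: a variational principle,
its equations, a reduced variational principle, and explicit horizontal
and vertical reduced equations. Our aim is to prove that theorem, in
its full generality, by a simpler argument.

Several related results are available. Systems on a Lie group were
reduced by Y. Fedorov and D. Zenkov in~\cite{FZ} and by R. McLachlan
and M. Perlmutter in~\cite{MP}. Discrete connections are due to M. Leok
et al.~\cite{LMW}. D. Iglesias et al. prove in~\cite{IMMM} a reduction
theorem for morphisms of Lie groupoids, and the authors of~\cite{FTZ10}
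later built categories of discrete systems that are closed under
reduction~\cite{FTZ16,FTZ20}. To derive the theorem from one of these
frameworks, one has to set it up and then translate its equations into
the explicit horizontal and vertical ones. The version with forces and
no constraints, by M. Caruso et al.~\cite{CFTZ}, follows the proof
in~\cite{FTZ10}.

Most of the work in that proof goes into the reduced equations. The
whole reduced action is differentiated along the reduced variations,
which couple consecutive times. Two auxiliary formulas then evaluate
the derivatives of the discrete connection and of the reduced
lagrangian along the orbits, and the horizontal and vertical sums are
each rearranged. We replace all of this by
identity~\eqref{eq:key}, which expresses
\[
L_d(q_{k-1},gq)+L_d(gq,q_{k+1})
\]
in the reduced variables and is immediate from the definitions. Its
derivative in $q$ gives the horizontal equation, force terms included,
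and its derivative in $g$ gives the vertical one. No result
of~\cite{FTZ10} is used.

The argument owes several things to earlier work. Moving the common
point of two consecutive steps, so that an element acts on one step and
its inverse on the other, is how the discrete Euler--Lagrange equations
on a groupoid are found by A. Weinstein~\cite{W} and J. C. Marrero et
al.~\cite{MMM}; see also~\cite{IMMM}. The equivalence of the first
three descriptions is the chain rule, here as in~\cite{FTZ10}. The
vertical half of our formula~\eqref{eq:components} can also be read
from~\cite[Lemma 8.2]{FTZ10}, which is stated there after the theorem
in order to study momentum. What we add is identity~\eqref{eq:key} and
the observation that it makes the computation just described
unnecessary.

\vskip 0.3cm

Section~\ref{sec:systems} recalls symmetric discrete systems, and
Section~\ref{sec:tools} constructs the reduced objects that occur in
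the theorem. The theorem is stated and proved in
Section~\ref{sec:reduction}. In Section~\ref{sec:intrinsic} we deduce
that the equations are intrinsic and that their solutions lift to
trajectories.

\section{Discrete systems with symmetry}
\label{sec:systems}

In this section we fix the setting, which is that of~\cite{FTZ10}. We
write $D_j$ for the differential in the $j$-th argument and $V^\circ$
for the annihilator of a subspace $V$.

\subsection{Discrete systems}

\begin{definition}
A \emph{nonholonomic discrete mechanical system} $(Q,L_d,\D,\D_d)$ is
given by a manifold $Q$, a smooth function $L_d:Q\times Q\to\R$, a
subbundle $\D\subset TQ$ and a submanifold $\D_d\subset Q\times Q$.
\end{definition}

The \emph{action} of a discrete curve $q_\cdot=(q_0,\dots,q_N)$ is
$S_d(q_\cdot):=\sum_{k=0}^{N-1}L_d(q_k,q_{k+1})$. For $0<k<N$, its
partial derivative with respect to $q_k$ is
\[
E_k:=D_2L_d(q_{k-1},q_k)+D_1L_d(q_k,q_{k+1})\in T^*_{q_k}Q .
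\]
The \emph{discrete Lagrange--D'Alembert equations} are
\begin{equation}\label{eq:dla}
(q_k,q_{k+1})\in\D_d\quad(0\le k<N)\stext{and}
E_k\in\D_{q_k}^\circ\quad(0<k<N),
\end{equation}
and we call their solutions \emph{trajectories}.

\subsection{Symmetries}

Let a Lie group $G$, with identity $e$ and Lie algebra $\g$, act freely
and properly on $Q$ by $(g,q)\mapsto gq$, so that $\pi:Q\to Q/G$ is a
principal bundle. It acts diagonally on $Q\times Q$ and by
differentials on $TQ$. We call $G$ a \emph{symmetry group} of the
system if $L_d$, $\D$ and $\D_d$ are invariant, and we assume this from
now on. For $\xi\in\g$, $w\in G$ and $\alpha\in T_w^*G$, put
\[
\xi_Q(q):=\frac{d}{dt}\Big|_{0}\exp(t\xi)q
\stext{and}
(\alpha w^{-1})(\xi):=\alpha\Big(\frac{d}{dt}\Big|_{0}\exp(t\xi)w\Big).
\]
Thus $\alpha w^{-1}\in\g^*$. We also need the spaces
\[
\hat\D_{\pi(q)}:=d\pi(\D_q)\stext{and}
\g^\D_q:=\{\xi\in\g:\xi_Q(q)\in\D_q\}.
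\]

Let $\mathcal V:=\ker d\pi$. We fix a \emph{nonholonomic connection},
that is, a principal connection whose horizontal bundle contains a
complement $\mathcal H$ of $\D\cap\mathcal V$ in $\D$. (In~\cite{FTZ10}
the horizontal bundle is $\mathcal H\oplus\mathcal W$, with
$\mathcal W$ an invariant complement of $\D+\mathcal V$.) Let
$h^q:T_{\pi(q)}(Q/G)\to T_qQ$ be its horizontal lift. As
$\hat\D_{\pi(q)}=d\pi(\mathcal H_q)$ and $\mathcal H_q$ is horizontal,
we have $h^q(\hat\D_{\pi(q)})=\mathcal H_q$. Every vertical vector at
$q$ is of the form $\xi_Q(q)$, so
\begin{equation}\label{eq:split}
\D_q=\{h^q(\delta r)+\xi_Q(q):\delta r\in\hat\D_{\pi(q)},\
\xi\in\g^\D_q\}.
\end{equation}

\section{Discrete connections and reduced objects}
\label{sec:tools}

In this section we define the remaining objects in the statement of the
theorem. All of them come from~\cite{FTZ10}.

\subsection{Discrete horizontal lifts}

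We describe an affine discrete connection by its horizontal lift.

\begin{definition}\label{def:lift}
A \emph{discrete horizontal lift} is a smooth map
$(q,r)\mapsto\hd{q}(r)\in Q$, defined on a $G$-invariant open set
$\mathcal O\subset Q\times(Q/G)$, such that $\pi(\hd{q}(r))=r$ and
$\hd{gq}(r)=g\,\hd{q}(r)$. On the open set
$\U:=\{(q_0,q_1):(q_0,\pi(q_1))\in\mathcal O\}$, its \emph{connection
form} $\A:\U\to G$ is determined by
\begin{equation}\label{eq:A}
q_1=\A(q_0,q_1)\,\hd{q_0}(\pi(q_1)).
\end{equation}
\end{definition}

The map $\A$ is smooth, since in a local trivialization it is a
quotient of two smooth $G$-valued maps. We fix one such lift.

\begin{remark}
This remark serves only to check that Definition~\ref{def:lift} covers
every affine discrete connection of~\cite[Definition 4.3]{FTZ10}. Such
a connection is an invariant submanifold $Hor\subset Q\times Q$
containing the graph $\Gamma$ of a smooth equivariant map
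$q\mapsto\gamma(q)q$, with $\gamma(q)\in G$. Each slice
$\{q':(q,q')\in Hor\}$ is a submanifold whose tangent space at
$\gamma(q)q$ is complementary to $\mathcal V$. The lift is defined by
inverting $\kappa:=(id\times\pi)|_{Hor}$ near $\Gamma$.

The first projection $Hor\to Q$ has a section with image $\Gamma$, so
it is a submersion along $\Gamma$. There, the kernel of its
differential is the tangent space of the slice, which $d\pi$ maps
isomorphically onto $T_{\pi(q)}(Q/G)$. Hence $\kappa$ is a local
diffeomorphism along $\Gamma$. The induced map
$Hor/G\to(Q/G)\times(Q/G)$ is then a local diffeomorphism along
$\Gamma/G$, which it embeds as the diagonal. A smooth map that embeds a
submanifold and is a local diffeomorphism along it is an open embedding
on a neighborhood of it~\cite[Chapter 1, \S8]{GP}. As the actions are
free, $\kappa$ is an open embedding on an invariant neighborhood of
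$\Gamma$. The second component of its inverse is a lift in the sense of
Definition~\ref{def:lift}, and~\eqref{eq:A} is the definition of $\A$
in~\cite{FTZ10}.
\end{remark}

\subsection{Reduced lagrangians, constraints and forces}

Let $\rho:Q\times G\to\tilde G:=(Q\times G)/G$ be the quotient map for
the action $g(q,w):=(gq,gwg^{-1})$. For $(q,r)\in\mathcal O$ and
$w\in G$ define
\[
\tilde\Psi(q,w,r):=(q,w\,\hd{q}(r))\stext{and}
\cL:=L_d\circ\tilde\Psi .
\]
Since $\tilde\Psi(gq,gwg^{-1},r)=g\tilde\Psi(q,w,r)$, the function
$\cL$ is invariant. It therefore defines a smooth function
$\hL(\rho(q,w),r):=\cL(q,w,r)$ on an open subset of
$\tilde G\times(Q/G)$. The \emph{reduced action} is
$\hat S_d(v_\cdot,r_\cdot):=\sum_{k=0}^{N-1}\hL(v_k,r_{k+1})$. The
reduction map $\Upsilon:\U\to\tilde G\times(Q/G)$ and the
\emph{reduced kinematic constraints} are
\[
\Upsilon(q_0,q_1):=\big(\rho(q_0,\A(q_0,q_1)),\pi(q_1)\big)
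\stext{and}\hat\D_d:=\Upsilon(\D_d\cap\U).
\]

\begin{lemma}\label{le:basic}
For $(q_0,q_1)\in\U$ and $g\in G$,
\begin{equation}\label{eq:L}
L_d(q_0,gq_1)=\cL\big(q_0,g\,\A(q_0,q_1),\pi(q_1)\big);
\end{equation}
in particular, $L_d=\hL\circ\Upsilon$ on $\U$. Pairs with the same
image under $\Upsilon$ lie in one $G$-orbit; in particular,
$(q_0,q_1)\in\D_d$ if and only if $\Upsilon(q_0,q_1)\in\hat\D_d$.
\end{lemma}

\begin{proof}
By~\eqref{eq:A},
$\tilde\Psi(q_0,g\,\A(q_0,q_1),\pi(q_1))=(q_0,gq_1)$, which
gives~\eqref{eq:L}. If two pairs have the same image, their triples
$(q_0,\A(q_0,q_1),\pi(q_1))$ lie in one orbit. Applying the equivariant
map $\tilde\Psi$ shows that the pairs do too.
\end{proof}

For $(v_0,r_1)=\Upsilon(q_0,q_1)$ and $w_0:=\A(q_0,q_1)$, the
\emph{reduced forces} are
\begin{align*}
\hat F_d^-(v_0,r_1)&:=D_2\cL(q_0,w_0,r_1)\circ D_1\A(q_0,q_1)\circ h^{q_0},\\
\hat F_d^+(v_0,r_1)&:=D_2\cL(q_0,w_0,r_1)\circ D_2\A(q_0,q_1)\circ h^{q_1}.
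\end{align*}
They are unchanged when $(q_0,q_1)$ is replaced by $(gq_0,gq_1)$,
because $\cL$ is invariant, $h^{gq}=gh^q$ and, by~\eqref{eq:A},
$\A(gq_0,gq_1)=g\,\A(q_0,q_1)g^{-1}$. So they depend only on
$(v_0,r_1)$.

\section{The reduction theorem}
\label{sec:reduction}

In this section we state and prove~\cite[Theorem 5.11]{FTZ10}.

\begin{theorem}[Fern\'andez, Tori, Zuccalli]\label{th:main}
Let $G$ be a symmetry group of $(Q,L_d,\D,\D_d)$, and let $q_\cdot$ be
a discrete curve whose consecutive pairs lie in the domain of $\A$. Put
$r_k:=\pi(q_k)$, $w_k:=\A(q_k,q_{k+1})$ and $v_k:=\rho(q_k,w_k)$. The
following are equivalent.
\begin{enumerate}
\item\label{it:1} All the pairs $(q_k,q_{k+1})$ lie in $\D_d$, and
$dS_d(q_\cdot)(\delta q_\cdot)=0$ whenever $\delta q_k\in\D_{q_k}$ for
all $k$, $\delta q_0=0$ and $\delta q_N=0$.

\item\label{it:2} The curve $q_\cdot$ solves~\eqref{eq:dla}.

\item\label{it:3} All the pairs $(v_k,r_{k+1})$ lie in $\hat\D_d$, and
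$d\hat S_d(v_\cdot,r_\cdot)(\delta v_\cdot,\delta r_\cdot)=0$ whenever
\begin{equation}\label{eq:dv}
\begin{split}
\delta v_k={}&d\rho(q_k,w_k)\Big(h^{q_k}(\delta r_k),\,
d\A(q_k,q_{k+1})\big(h^{q_k}(\delta r_k),h^{q_{k+1}}(\delta r_{k+1})\big)\Big)\\
&+d\rho(q_k,w_k)\Big((\xi_k)_Q(q_k),\,
d\A(q_k,q_{k+1})\big((\xi_k)_Q(q_k),(\xi_{k+1})_Q(q_{k+1})\big)\Big)
\end{split}
\end{equation}
with $\delta r_k\in\hat\D_{r_k}$ and $\xi_k\in\g^\D_{q_k}$, both zero
for $k=0$ and $k=N$.

\item\label{it:4} All the pairs $(v_k,r_{k+1})$ lie in $\hat\D_d$ and,
for $0<k<N$,
\begin{equation}\label{eq:reduced}
\phi_k\in\hat\D_{r_k}^\circ\stext{and}\psi_k\in(\g^\D_{q_k})^\circ,
\end{equation}
where $\phi_k\in T^*_{r_k}(Q/G)$ and $\psi_k\in\g^*$ are
\begin{align*}
\phi_k:={}&D_1\cL(q_k,w_k,r_{k+1})\circ h^{q_k}+D_3\cL(q_{k-1},w_{k-1},r_k)\\
&+\hat F_d^-(v_k,r_{k+1})+\hat F_d^+(v_{k-1},r_k),\\
\psi_k:={}&D_2\cL(q_{k-1},w_{k-1},r_k)\,w_{k-1}^{-1}
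-D_2\cL(q_k,w_k,r_{k+1})\,w_k^{-1}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $0<k<N$, let $g\in G$ and let $q$ be near $q_k$. By invariance,
$L_d(gq,q_{k+1})=L_d(q,g^{-1}q_{k+1})$, so~\eqref{eq:L} gives
\begin{equation}\label{eq:key}
\begin{split}
&L_d(q_{k-1},gq)+L_d(gq,q_{k+1})\\
&\qquad=\cL\big(q_{k-1},\,g\,\A(q_{k-1},q),\,\pi(q)\big)
+\cL\big(q,\,g^{-1}\A(q,q_{k+1}),\,r_{k+1}\big).
\end{split}
\end{equation}
Set $g=e$ and differentiate at $q=q_k$ along $h^{q_k}(\delta r)$. The
four occurrences of $q$ on the right yield, in order, the terms
$\hat F_d^+$, $D_3\cL$, $D_1\cL\circ h^{q_k}$ and $\hat F_d^-$ of
$\phi_k$. Next set $q=q_k$, $g=\exp(t\xi)$ and differentiate at $t=0$.
The two occurrences of $g$ on the right yield the two terms of
$\psi_k$. Thus
\begin{equation}\label{eq:components}
E_k(h^{q_k}(\delta r))=\phi_k(\delta r)\stext{and}
E_k(\xi_Q(q_k))=\psi_k(\xi)
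\end{equation}
for all $\delta r\in T_{r_k}(Q/G)$ and $\xi\in\g$.

Now take $\delta r_\cdot$, $\xi_\cdot$ and $\delta v_\cdot$ as in
item~\ref{it:3}, and put
$\delta q_k:=h^{q_k}(\delta r_k)+(\xi_k)_Q(q_k)$. By~\eqref{eq:split},
the variations $\delta q_\cdot$ obtained in this way are exactly those
of item~\ref{it:1}. By linearity, the two lines of~\eqref{eq:dv} add up
to $d\rho(\delta q_k,d\A(\delta q_k,\delta q_{k+1}))$, so that
$(\delta v_k,\delta r_{k+1})=d\Upsilon(\delta q_k,\delta q_{k+1})$.
Using in turn $L_d=\hL\circ\Upsilon$, the definition of $E_k$
and~\eqref{eq:components}, we get
\[
d\hat S_d(\delta v_\cdot,\delta r_\cdot)
=dS_d(\delta q_\cdot)
=\sum_{k=1}^{N-1}E_k(\delta q_k)
=\sum_{k=1}^{N-1}\big(\phi_k(\delta r_k)+\psi_k(\xi_k)\big).
\]
The vectors $\delta r_k\in\hat\D_{r_k}$ and $\xi_k\in\g^\D_{q_k}$, for
$0<k<N$, can be chosen independently. Hence, kinematic constraints
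aside, the vanishing of these four expressions for all choices is
item~\ref{it:3}, \ref{it:1}, \ref{it:2} and~\ref{it:4}, respectively.
The kinematic constraints in the four items agree by
Lemma~\ref{le:basic}.
\end{proof}

\begin{remark}
In item~\ref{it:3} we have spelled out what~\cite{FTZ10} calls
vanishing end points. It is a condition on $\delta r_\cdot$ and
$\xi_\cdot$, and $\delta v_0$ need not be zero. This is the meaning
used in the proof in~\cite{FTZ10} and stated explicitly in~\cite{CFTZ}.
\end{remark}

\begin{remark}
The two auxiliary formulas mentioned in the Introduction are
\begin{gather*}
d\A\big((\xi_k)_Q(q_k),(\xi_{k+1})_Q(q_{k+1})\big)=\xi_{k+1}w_k-w_k\xi_k,\\
D_1\cL\big((\xi_k)_Q(q_k)\big)=D_2\cL(w_k\xi_k-\xi_kw_k),
\end{gather*}
where juxtaposition denotes left or right translation. They come from
the transformation law of $\A$ under $G\times G$ and from the
invariance of $\cL$, and in~\cite{FTZ10} their terms $w_k\xi_k$ cancel
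at the end. These formulas are not concealed in~\eqref{eq:key}. Indeed,
the derivation of~\eqref{eq:L}, \eqref{eq:key}
and~\eqref{eq:components} does not use the equivariance of
$\bar h_d$, which is needed only to pass to the quotient $\tilde G$.
For instance, take $Q=G$ and the non-equivariant map
$\bar h_d\equiv e$, so that $\A(q_0,q_1)=q_1$ and $\cL=L_d$.
Then~\eqref{eq:components} still holds, whereas both formulas above
fail in general.
\end{remark}

\begin{example}
Formula~\eqref{eq:components} also shortens computations. In the
running example of~\cite{FTZ10}, $G=\R$ translates the second
coordinate of $Q=\R^2$, $L_d(q_0,q_1)=\frac m2|q_1-q_0|^2$, $\D$ is
spanned by $\partial_x+x\partial_y$, and $\D_d$ is given by
$y_1-y_0=(x_1^2-x_0^2)/2$. Here $r=x$, $\g^\D_q=0$,
$h^q(\partial_r)=\partial_x+x\partial_y$, and $E_k$ is the scalar
product with $-m(q_{k+1}-2q_k+q_{k-1})$. So, on curves that satisfy the
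kinematic constraints, \eqref{eq:reduced} reads
\[
r_{k+1}-2r_k+r_{k-1}+\tfrac12\,r_k\,(r_{k+1}^2-2r_k^2+r_{k-1}^2)=0
\]
for every discrete connection. This is the equation
of~\cite[Example 5.16]{FTZ10}, found without computing $\cL$ or the
forces.
\end{example}

\section{Intrinsic equations and reconstruction}
\label{sec:intrinsic}

The formulas for $\phi_k$ and $\psi_k$ mention the curve $q_\cdot$. In
this section we use~\eqref{eq:components} to show
that~\eqref{eq:reduced} is nevertheless a condition on the reduced
variables, and we lift its solutions. These facts correspond
to~\cite[Corollary 6.5 and Theorem 7.1]{FTZ10}.

By a \emph{reduced curve} we mean points $r_0,\dots,r_N\in Q/G$ and
$v_0,\dots,v_{N-1}\in\tilde G$ such that $v_k$ lies over $r_k$ and
$(v_k,r_{k+1})\in\Upsilon(\U)$. A \emph{lift} of it is a curve
$q_\cdot$ with $\Upsilon(q_k,q_{k+1})=(v_k,r_{k+1})$ for all $k$.

\begin{corollary}
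A reduced curve has exactly one lift starting at each
$q_0\in\pi^{-1}(r_0)$, and it is determined recursively by
\begin{equation}\label{eq:reconstruction}
\rho(q_k,w_k)=v_k\stext{and}q_{k+1}=w_k\,\hd{q_k}(r_{k+1}).
\end{equation}
Each of the two conditions in~\eqref{eq:reduced} depends only on
$(v_{k-1},r_k,v_k,r_{k+1})$. The lifts are trajectories if and only if
the reduced curve satisfies item~\ref{it:4} of Theorem~\ref{th:main}.
\end{corollary}

\begin{proof}
Given $q_k$ over $r_k$, the first equation
in~\eqref{eq:reconstruction} has a unique solution $w_k$, because $G$
acts freely and transitively on the fiber. As $\mathcal O$ is
invariant, it contains $(q_k,r_{k+1})$. By~\eqref{eq:A}, the second
equation gives the only point $q_{k+1}$ over $r_{k+1}$ with
$\A(q_k,q_{k+1})=w_k$. This proves the first claim. Since $\Upsilon$ is
invariant, the other lifts are the curves $gq_\cdot$.

Mark with a prime the objects attached to $gq_\cdot$. Invariance of
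$S_d$ gives $E_k'(gX)=E_k(X)$ for $X\in T_{q_k}Q$. Because
$gh^q=h^{gq}$ and $g\,\xi_Q(q)=(\Ad_g\xi)_Q(gq)$,
formula~\eqref{eq:components} gives $\phi_k'=\phi_k$ and
$\psi_k'\circ\Ad_g=\psi_k$, while
$\g^\D_{gq_k}=\Ad_g\g^\D_{q_k}$. So neither condition depends on the
lift. Applying this to the two-step reduced curve formed by
$(v_{k-1},r_k)$ and $(v_k,r_{k+1})$ proves the second claim. The third
is now Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
Let $J_d(q_0,q_1)(\xi):=-D_1L_d(q_0,q_1)(\xi_Q(q_0))$ for $\xi\in\g$.
By invariance this equals $D_2L_d(q_0,q_1)(\xi_Q(q_1))$,
so~\eqref{eq:components} says that
$\psi_k=J_d(q_{k-1},q_k)-J_d(q_k,q_{k+1})$. The vertical equation thus
requires the jump of $J_d$ at $q_k$ to vanish on $\g^\D_{q_k}$. This is
the discrete nonholonomic momentum equation of~\cite{CM}, in the form
that appears in the proof of~\cite[Theorem 8.5]{FTZ10}.
\end{remark}

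\begin{thebibliography}{99}

\bibitem{CFTZ}
M. I. Caruso, J. Fern\'andez, C. Tori and M. Zuccalli,
\emph{Lagrangian reduction of forced discrete mechanical systems},
arXiv:2307.13167 (2023).

\bibitem{CMR}
H. Cendra, J. E. Marsden and T. S. Ratiu,
\emph{Geometric mechanics, Lagrangian reduction, and nonholonomic
systems}, Mathematics Unlimited---2001 and Beyond, Springer, 2001,
pp.~221--273.

\bibitem{CM}
J. Cort\'es and S. Mart\'inez,
\emph{Non-holonomic integrators},
Nonlinearity \textbf{14} (2001), 1365--1392.

\bibitem{FZ}
Y. N. Fedorov and D. V. Zenkov,
\emph{Discrete nonholonomic LL systems on Lie groups},
Nonlinearity \textbf{18} (2005), 2211--2241.

\bibitem{FTZ10}
J. Fern\'andez, C. Tori and M. Zuccalli,
\emph{Lagrangian reduction of nonholonomic discrete mechanical
systems}, J. Geom. Mech. \textbf{2} (2010), 69--111; arXiv:1004.4288.

\bibitem{FTZ16}
J. Fern\'andez, C. Tori and M. Zuccalli,
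\emph{Lagrangian reduction of discrete mechanical systems by stages},
J. Geom. Mech. \textbf{8} (2016), 35--70; arXiv:1511.06682.

\bibitem{FTZ20}
J. Fern\'andez, C. Tori and M. Zuccalli,
\emph{Lagrangian reduction of nonholonomic discrete mechanical systems
by stages}, J. Geom. Mech. \textbf{12} (2020), 607--639;
arXiv:2009.09582.

\bibitem{GP}
V. Guillemin and A. Pollack,
\emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{IMMM}
D. Iglesias, J. C. Marrero, D. Mart\'in de Diego and E. Mart\'inez,
\emph{Discrete nonholonomic Lagrangian systems on Lie groupoids},
J. Nonlinear Sci. \textbf{18} (2008), 221--276; arXiv:0704.1543.

\bibitem{LMW}
M. Leok, J. E. Marsden and A. Weinstein,
\emph{A discrete theory of connections on principal bundles},
arXiv:math/0508338 (2005).

\bibitem{MMM}
J. C. Marrero, D. Mart\'in de Diego and E. Mart\'inez,
\emph{Discrete Lagrangian and Hamiltonian mechanics on Lie groupoids},
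Nonlinearity \textbf{19} (2006), 1313--1348; arXiv:math/0506299.

\bibitem{MW}
J. E. Marsden and M. West,
\emph{Discrete mechanics and variational integrators},
Acta Numer. \textbf{10} (2001), 357--514.

\bibitem{MP}
R. McLachlan and M. Perlmutter,
\emph{Integrators for nonholonomic mechanical systems},
J. Nonlinear Sci. \textbf{16} (2006), 283--328.

\bibitem{W}
A. Weinstein,
\emph{Lagrangian mechanics and groupoids},
Fields Inst. Commun. \textbf{7} (1996), 207--231.

\end{thebibliography}

\end{document}
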